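\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\s{\sigma} \def\al{\alpha} \def\ga{\gamma} \def\om{\omega} \def\ep{\varepsilon}
\def\cO{{\cal O}} \def\cK{{\cal K}} \def\cL{{\cal L}} \def\re{{\rm Re}\,} \def\nb{\nabla}
\newcommand{\nw}[1]{\|#1\|_w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf\large Asymptotics of the Light Transmitted by\\
a Long Chain of Chirally Coupled Atoms}\end{center}

\begin{abstract}
A coherent beam passes $N$ lossy two-level atoms in a one-way waveguide. We show that the stationary transmitted flux is asymptotic to a positive constant times $N^{-3/2}$ for every input power, loss rate and detuning, and we give formulas for the constant. This law was known only in the two-photon approximation. We also show that on resonance the amplitude for a transmitted photon pair, averaged over $N$, is asymptotically unaffected by saturation.
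\end{abstract}

\sect{I. Introduction}

The \textit{chiral chain} is a system of two-level atoms along a waveguide in which light travels in one direction. A laser beam enters at one end. An excited atom emits its photon into the waveguide with probability $\beta$ and loses it with probability $1-\beta$. The master equation is derived in \cite{Ca,Ga}; see also \cite{Ku}.

Let $\s_l$ be the lowering operator of the $l$th atom and $e_l=\s_l^*\s_l$. The rate of emission into the waveguide is taken to be 1, so the loss rate is $2g=(1-\beta)/\beta$. If the beam has amplitude $\al\neq0$ and detuning $\Delta$, we set
\[a_l=\al+\s_1+\cdots+\s_l,\qquad \ga=g+\tfrac12+i\Delta.\]
Thus $a_l$ is the field after the $l$th atom. The Lindblad generator, acting on observables, is
\be \cL X=\sum_l\Big([\s_l^*,X]\,(\ga\s_l+a_{l-1})+(\ga\s_l+a_{l-1})^*\,[X,\s_l]\Big).\label{L}\ee
Its jump operators are $\sum\s_l$ and the $\sqrt{2g}\,\s_l$. It maps the observables of the first $N$ atoms into themselves, and when $g>0$ it has a unique stationary state on them.\footnote{The support of a stationary density matrix is invariant under the $\s_l$, so it contains the vector with no atom excited. If there were two stationary states, the positive and negative parts of their difference would be stationary and have orthogonal supports.} These states are the restrictions of one state $\om$ of the semi-infinite chain. The transmitted flux and the photon coincidence rate are
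\[P_N=\om(a_N^*a_N),\qquad G_N=\om(a_N^{*2}a_N^2).\]

Without loss the model is solvable by Bethe ansatz \cite{RY,M2}, and $P_N=P_0$. With loss, the classical Maxwell--Bloch equations predict that $P_N$ eventually decays exponentially, which is the Beer--Lambert law. Mahmoodian et al.\ \cite{M1} discovered that photon correlations change this. Expanding a weak resonant beam up to two photons, they found that the coefficient of $P_0^2$ decays like $N^{-3/2}$ in $P_N$ and like $N^{-1}$ in $G_N$. Correlations predicted by this theory were then observed with atoms trapped near a nanofiber \cite{Pr,Hi}.

The two-photon calculation does not determine what happens as $N\to\infty$ at a fixed input power, since the terms with many photons might decay more slowly. It has been extended to three photons at weak coupling \cite{WDM}. For stronger beams Kusmierek et al.\ \cite{Ku}, who point out that the scattering method is then unavailable, solved truncated cumulant equations numerically and compared the results with the two-photon law. We know of no earlier proof of a power law for the full model at any nonzero input power. In this paper we show that for all $g>0$, $\al\ne0$ and $\Delta$,
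\be P_N\sim\frac{\cK}{4\sqrt\pi\,(2gN)^{3/2}},\qquad \cK=P_0^2+8g\sum_{l\ge1}\om(e_l\,a_{l-1}^*a_{l-1})<\infty.\label{main}\ee

The heuristic picture is that of \cite{M1}. The atoms near the entrance give the spectrum of the light a tail $\cK/2\pi\nu^4$, and a photon of large frequency $\nu$ passes $N$ atoms with probability about $e^{-2gN/\nu^2}$. (Losses produce a similar tail in the Lieb--Liniger gas \cite{BD}.) The difficulty is to show that later interactions among the photons do not alter this.

The paper is arranged as follows. In Sec.~II we derive balance equations for the number of photons and for an energy. The second is a quantum version, with loss, of a higher conservation law of pulse propagation \cite{La}. In Sec.~III they are used to get a priori bounds. In Sec.~IV we write the balance equation for a smoothed energy with one more derivative. It contains $\cK$ and one interaction term. After some estimates in Sec.~V, we show in Sec.~VI that this term is, up to small errors, a sum of time derivatives and differences in $l$. A Tauberian argument then gives (\ref{main}), which is Theorem~1. In the last section we obtain Theorem~2, on photon pairs.

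Adding correction terms to a smoothed energy is the method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Our corrections are modeled on the quartic part of the classical conserved quantity at an imaginary spectral parameter, which is used for a priori estimates in \cite{KVZ,KT}. No result of these papers is needed.

\sect{II. Two balance equations}

We write $\dot X=\cL X$, $\ip X{X'}=\om(X^*X')$ and $\|X\|^2=\ip XX$, and think of operators as vectors in the GNS space of $\om$. With $S=\sum\s_m$, (\ref{L}) gives
\[\cL(X^*X')=\dot X^*X'+X^*\dot X'+[S,X]^*[S,X']+2g\sum_m[\s_m,X]^*[\s_m,X'].\]
Since $\om$ is stationary,
\be 2\,\re\ip X{\dot X}+\|[S,X]\|^2+2g\sum_m\|[\s_m,X]\|^2=0.\label{stat}\ee
A polynomial in the $\s_m$ will be called \textit{lowering}. Such operators commute with each other, and when $X'$ is lowering we have for any $X$
\be \cL(XX')=\dot XX'+X\dot X',\qquad \ip{\dot X}{X'}+\ip X{\dot X'}=0.\label{low}\ee

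Set $D_l=\s_la_l=\s_la_{l-1}$ and $Q_l=\s_l^*D_l=e_la_{l-1}$. The sum in (\ref{main}) is $\sum\|D_l\|^2$. We have
\be \dot\s_l=-\ga\s_l-a_{l-1}+2Q_l=-\ga\s_l+(2e_l-1)a_{l-1},\label{sdot}\ee
and from this and $\s_l^2=0$,
\be a_l^2-a_{l-1}^2=2D_l,\qquad [\s_m,\dot\s_l]=2\delta_{lm}D_l,\qquad \s_l\dot\s_l=D_l,\qquad \dot\s_l^2=a_{l-1}^2.\label{alg}\ee

Let $E_N=e_1+\cdots+e_N$. For a function $f$, with $f_1(n)=f(n+1)-f(n)$, we have $[\s_l^*,f(E_N)]=-\s_l^*f_1(E_N)$ when $l\le N$. Part of the sum (\ref{L}) then telescopes, and
\[\cL f(E_N)=-2g\,E_N\,f_1(E_N-1)+P_0\,f_1(E_N)-a_N^*\,f_1(E_N)\,a_N.\]
Taking $f(n)=n$ gives the first balance equation,
\be P_{l-1}-P_l=2g\,\|\s_l\|^2.\label{num}\ee
In particular $P_l$ is nonincreasing and $\sum\|\s_l\|^2<\infty$. Taking $f(n)=n(n-1)\cdots(n-j+1)$ and dropping the last term shows that the $j$th factorial moment of $E_N$ is at most $(P_0/2g)^j$. Hence $E=\sum e_l$ has finite moments of all orders.

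Next take $X=\dot\s_l$ in (\ref{stat}). By (\ref{alg}) the commutator terms add up to $4(1+2g)\|D_l\|^2$. Also
\be \ddot\s_l=-\ga\dot\s_l-\dot a_{l-1}+2\dot Q_l,\qquad \dot Q_l=\dot\s_l^*D_l+\s_l^*\dot D_l.\label{sddot}\ee
If $K_l=\|\dot a_l\|^2$, the first two terms of $\ddot\s_l$ contribute $-2g\|\dot\s_l\|^2-K_l+K_{l-1}$. The third contributes, by (\ref{alg}) and (\ref{low}),
\[4\,\re\ip{a_{l-1}^2}{D_l}+4\,\re\ip{D_l}{\dot D_l}=G_l-G_{l-1}-4\|D_l\|^2.\]
So the second balance equation is
\be (K_l-G_l)-(K_{l-1}-G_{l-1})=-2g\,\|\dot\s_l\|^2+8g\,\|D_l\|^2.\label{en}\ee

\sect{III. A priori bounds}

Let $y$ be a large parameter and
\[\eta=1/y,\qquad w=(1+2g\eta^2)^{-1}.\]
A letter without a subscript will denote a sequence of operators, and sequences are multiplied termwise. We write $X^-_l=X_{l-1}$, $\nb X=X-X^-$, and
\[(X,X')=\re\sum_{l\ge1}w^l\ip{X_l}{X'_l},\qquad \nw X^2=(X,X),\qquad F=F(y)=\nw{\dot a}^2.\]
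The operator norms of all our operators are bounded by polynomials in $l$ and $y$, so the series that occur converge absolutely.

Constants may depend on $g,\al,\Delta$. The symbol $\lesssim$ means inequality up to a constant. The relation $p\prec q$ means that $|p|\le C_\ep\,(y^\ep q+y^{-1/\ep})$ for every $\ep>0$.

If $X$ is built from the $\s_m$ and $e_m$ then it does not increase $E$, so
\[\|1_{E=j}\,X\|^2\le\|X\|_{\rm op}^2\,\om(1_{E\ge j}).\]
Since $E$ has all moments, the part $E>y^\ep$ of any such vector contributes less than any power of $y$ to our sums. Therefore $\nw{(E+1)^nX}\prec\nw X$ for each $n$. We shall drop powers of $E$ in this way without further mention.

We need four elementary inequalities. The first two are
\be \Big\|\sum_mc_m\s_mX\Big\|^2\le\sum_m|c_m|^2\;\|E^{1/2}X\|^2,\label{ann}\ee
\be \Big\|\sum_m\s_m^*X_m\Big\|^2\le\sum_m\|(E+1)^{1/2}X_m\|^2.\label{cre}\ee
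The first is the Schwarz inequality, and the second is dual to $\sum\|(E+1)^{-1/2}\s_mX\|^2\le\|X\|^2$. For the other two, telescoping gives
\[w^l\|X_l\|^2\le\sum_{m\ge l}\Big((1-w)\,w^m\|X_m\|^2+w^{m+1}\|\nb X_{m+1}\|\,(\|X_m\|+\|X_{m+1}\|)\Big).\]
We may also replace each $X_m$ here by $\s_lX_m$ and then sum over $l$. Thus
\be \sup_{l\ge1}\,w^l\|X_l\|^2\ \text{ and }\ \nw{\s X}^2\ \text{ are }\ \prec\ \nw X\,\nw{\nb X}+\eta^2\nw X^2.\label{sob}\ee
This remains true if $l$ is restricted to $l>L$ on both sides.

For $r\ge1$ put $\rho=1-1/r$ and split $a$ into an average and the rest,
\[h^r_l=\frac1r\sum_{m=0}^{l-1}\rho^{\,l-1-m}a_m,\qquad u_l^r=a_l-h_l^r=\rho^l\al+\sum_{m=1}^l\rho^{\,l-m}\s_m.\]
By (\ref{sdot}),
\be \dot u^r=-r\,h^r+R^r,\qquad R_l^r=2\sum_{m=1}^l\rho^{\,l-m}\s_m^*D_m-\ga\,(u_l^r-\rho^l\al).\label{R}\ee
Let $A=1+\nw a$. Averaging over earlier indices is bounded in $\nw\cdot$ uniformly in $r$, so $\nw{h^r}\lesssim A$ and $\nw{\dot u^r}\lesssim F^{1/2}$. By (\ref{cre}), $\nw{R^r}\prec r^{1/2}A$ for $r\le 2y^5$. For these $r$, then,
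\be r^{1/2}\,\nw{h^r}\prec\min\,(r^{1/2}A,\ r^{-1/2}F^{1/2})+A.\label{hr}\ee

Now $(h^r)^2-(h^{2r})^2=(u^{2r}-u^r)(h^r+h^{2r})$, and by (\ref{ann}) multiplication by the first factor costs $r^{1/2}$. We double $r$ repeatedly until $r\ge y^5$. At that point $\nw{(h^r)^2}\lesssim1$, because $\|h_l^r\|_{\rm op}\lesssim l^2/r$. We sum the $O(\log y)$ bounds (\ref{hr}), starting either from $r=1$, where $h^1=a^-$, or from $r=y$. The result is
\be \nw{a^2}\prec A^{1/2}F^{1/4}+A,\qquad \nw{(h^y)^2}\prec(\eta F)^{1/2}+A.\label{sq}\ee

Multiplying (\ref{en}) by $w^l$ and summing gives
\be 2g\,\nw{\dot\s}^2+(1-w)F+wP_0^2=8g\,\nw D^2+(1-w)\,\nw{a^2}^2.\label{enw}\ee
Since $2e_l-1$ is unitary, (\ref{sdot}) shows that $A\lesssim1+\nw{\dot\s}$. By (\ref{sob}), $\nw D^2\prec A+\eta^2A^2$. So (\ref{sq}) and (\ref{enw}) give
\[A^2+\eta^2F\prec A+\eta\,(A^2+\eta^2F),\]
whence $A\prec1$. Finally take $y=L^{1/2}$. Monotonicity gives $LP_L\lesssim A^2$, and we may apply (\ref{sob}) to $X=a$ on $l>L$. Using (\ref{num}) we obtain

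\medskip
{\bf Lemma 1}. We have $\nw a\prec1$, and for every $\ep>0$
\be \sum_{l>L}\|\s_l\|^2\lesssim P_L\lesssim L^{-1+\ep},\qquad \sum_{L<l\le2L}\|D_l\|^2\lesssim L^\ep\,(P_L^{1/2}+L^{-1}).\label{tails}\ee
In particular $\sum_{l>L}\|D_l\|^2\lesssim L^{-1/2+\ep}$, and $\cK$ is finite.

\sect{IV. The smoothed energy}

From now on $h,u,R$ stand for $h^y,u^y,R^y$, and
\[z=1-\eta,\qquad\zeta=wz,\qquad\kappa=1-wz^2=2\eta+O(\eta^2).\]
We shall also need averages over later indices,
\[U_l=\sum_{m>l}\zeta^{m-l}\s_m,\qquad H_l=a_l+U_l=(1-\zeta)\sum_{m\ge l}\zeta^{m-l}a_m,\qquad k=H-h=u+U.\]
This averaging is bounded in $\nw\cdot$ too, since $1-\zeta\lesssim1-z\sqrt w$. The analogue of (\ref{R}) is
\be \dot U=-yH+R',\qquad R'_l=2\sum_{m>l}\zeta^{m-l}\s_m^*D_m-\ga U_l+\Big(y-\frac{\zeta}{1-\zeta}\Big)H_l,\label{R'}\ee
where the last coefficient is bounded. Directly from the definitions,
\be \nb h=\eta\,u^-=\frac\eta z\,(u-\s),\qquad \nb H=(\zeta^{-1}-1)\,U^-=(1-\zeta)(U+\s),\label{dh}\ee
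with all four coefficients equal to $\eta+O(\eta^2)$, and
\be \kappa\sum_{l\ge m}w^lz^{l-m}u_l=w^mk_m.\label{k}\ee

For $j=0,1,2$ define
\[W_l^{(j)}=2\sum_{m=1}^lz^{j(l-m)}D_m.\]
By (\ref{alg}) these are commutators:
\be [a,\dot a]=W^{(0)},\qquad [a,\dot u]=[a,R]=W^{(1)},\qquad[u,\dot u]=W^{(2)}.\label{comm}\ee
Since $2D=\nb(a^2)$, summation by parts shows that
\be \nw{W^{(j)}+z^{j(l-1)}\al^2}\le2\,\nw{a^2}.\label{W}\ee

Now take $X=\dot u_l$ in (\ref{stat}), multiply by $w^l$ and sum. By (\ref{sddot}),
\[\ddot u_l=-\ga\dot u_l-y\dot h_l+2\sum_{m\le l}z^{l-m}\dot Q_m.\]
The commutator terms in (\ref{stat}) are $\|W_l^{(1)}\|^2+8g\sum_{m\le l}z^{2(l-m)}\|D_m\|^2$. From $\dot h_{l+1}=\dot h_l+\eta\dot u_l$ and $\dot h_1=0$ we find that
\[2y\,(\dot u,\dot h)=2g\,\nw{\dot h}^2-\nw{\dot u}^2.\]
In particular $\nw{\dot u}^2+\nw{\dot h}^2=(1+O(\eta))F$. Using (\ref{k}) for the terms containing $\dot Q$ we arrive at
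\be 2g\kappa\,\big(\nw{\dot u}^2+\nw{\dot h}^2\big)=\kappa\,\nw{W^{(1)}}^2+8g\,\nw D^2+4I,\qquad I=(\dot k,\dot Q).\label{id}\ee
The left side is $4g\eta F\,(1+O(\eta))$. The first two terms on the right will give $\cK$, and $I$ is the interaction term.

\sect{V. Estimates for products}

Set $\Phi=1+(\eta F)^{1/2}$. Our estimates will be used twice, first to show that $\Phi\prec1$ and then to find the limit of $\eta F$. The following terminology serves both purposes. In it $c$ is some positive constant and $L=y^{1/4}$.

\begin{itemize}
\item $\cO(y^s)$ denotes a sequence $X$ with $\nw X\prec y^s\Phi$.
\item $X$ is \textit{near} if $\nw X\prec1+y^{-c}\Phi$ and $\nw{1_{l>L}X}\prec y^{-c}\Phi$.
\item $X$ is \textit{far} if $X=\cO(1)$ and, in case $\Phi\prec1$, also $\nw{1_{l\le L}X}\prec y^{-c}$.
\item A number is \textit{negligible} if it is $\prec\Phi+y^{-c}\Phi^2$ and, in case $\Phi\prec1$, also $\prec y^{-c}$.
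\end{itemize}

A sequence $\cO(y^s)$ with $s<0$ is both near and far. The pairing of a near sequence with a far one is negligible. So is the pairing of $\cO(y^s)$ with $\cO(y^t)$ when $s+t<0$. By Lemma~1, $\s$ and $D$ are near.

Below, $b$ and $b'$ denote any of $a,u,U,h,H$, and $f$ denotes $h$ or $H$.

\medskip
{\it Products of lowering operators}. We have $\nw b\prec1$ and $\dot b=\cO(y^{1/2})$. By (\ref{cre}) the norms of $R$ and $R'$ are $\prec y^{1/2}$, so (\ref{R}) and (\ref{R'}) give $f=\cO(y^{-1/2})$. By (\ref{dh}), $\nw{\nb f}\prec\eta$, and then (\ref{sob}) gives $\s f=\cO(y^{-3/4})$. Since $u=a-h$ and $U=H-a$, every $\s b$ is near.

By (\ref{sq}), $h^2=\cO(1)$ and $a^2=\cO(y^{1/4})$. Multiplication by $u$ or $U$ costs $y^{1/2}$, so $uf$ and $Uf$ are $\cO(1)$. Since $a=h+u$ and $H=h+u+U$, every $bf$ is $\cO(1)$, and so every $bb'$ is $\cO(y^{1/4})$. By (\ref{dh}), $\nb(bf)$ is a combination with bounded coefficients of terms of the form $\s f$, $\eta\,\s b$ and $\eta\,bb'$. Hence it is $\cO(y^{-3/4})$. Now (\ref{sob}) shows that $\s bf=\cO(y^{-3/8})$ and that $\|b_lf_l\|\prec y^{-3/8}\Phi$ for $1\le l\le L$. So $bf$ is far.

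\medskip
{\it Products containing a time derivative}. For $0\le l\le y$ the Schwarz inequality gives
\[\|\dot f_l\|^2\lesssim\eta\sum_mz^mK_m.\]
The sum is at most $F(y)$, and it equals $F(y_1)$ for some $y_1$ of order $y^{1/2}$. So $\|\dot f_l\|\lesssim\Phi$, and $\|\dot f_l\|\prec y^{-1/4}$ in case $\Phi\prec1$. By (\ref{dh}), $\nb\dot f=\cO(y^{-1/2})$, so (\ref{sob}) gives $\s\dot f=\cO(1)$. Therefore $\s\dot f$ is far.

Inequality (\ref{sob}) also gives $\s\dot a=\cO(y^{1/4})$. Hence $\dot D=\dot\s a^-+\s\dot a-D$ is $\cO(y^{1/4})$. By (\ref{ann}) multiplication by $a$ costs $y$, since only $l\le y^{2+\ep}$ matters.

\medskip
{\it Products containing $R$ or $R'$}. Let $T_l$ be either of the sums $\sum c_{lm}\s_m^*D_m$ occurring in (\ref{R}) and (\ref{R'}). The other terms of $R$ and $R'$ are covered by what we have done. In both cases $c_{lm}\le z^{|l-m|}$ and $w^lc_{lm}^2\le w^m$.

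Apart from a possible term $D_l$, we have $\s_lT_l=\sum_{m\ne l}c_{lm}\s_m^*\s_lD_m$. By (\ref{cre}) the squared norm of this sequence is $\prec\nw D^2\lesssim1$, and the part with $l>L$ is
\[\prec\sum_mw^m\sum_{l>L}\|\s_lD_m\|^2.\]
For $m>L^{1/6}$ we bound the inner sum by $\|E^{1/2}D_m\|^2$. For $m\le L^{1/6}$ we bound it by $\|D_m\|_{\rm op}^2\sum_{l>L}\|\s_l\|^2\prec m^2/L$. By Lemma~1 the total is $\prec L^{-1/12}$, so $\s T$ is near.

Next write $D_m=\s_ma_l+(a_m-a_l)\s_m$. Since $|l-m|\,c_{lm}^2\lesssim y$, (\ref{cre}) and (\ref{ann}) give
\[\|T_lX\|\lesssim\|E\,a_lX\|+y^{1/2}\,\|E^{3/2}X\|.\]
Hence $Tb=\cO(y^{1/2})$. Also $Th$ is far, because $ah$ is far, $h=\cO(y^{-1/2})$, and $\|h_l\|\le\eta\,l\,|\al|$. By (\ref{W}), $W^{(1)}$ and $W^{(2)}$ are $\cO(y^{1/2})$. Finally $aR=Ra+W^{(1)}$ and $aR'=R'a$. Collecting these results we have

\medskip
{\bf Lemma 2}. The sequences $\s b,\ \s R,\ \s R'$ are near. The sequences $bf,\ \s\dot f,\ Rh$ are far. The number $\|\dot H_0\|$ is negligible. Furthermore
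\begin{gather*}
\s f,\ \nb(bf)=\cO(y^{-3/4}),\qquad f=\cO(y^{-1/2}),\qquad \s bf=\cO(y^{-3/8}),\qquad bb',\ \dot D=\cO(y^{1/4}),\\
Ru,\ aR,\ aR',\ W^{(1)},\ W^{(2)}=\cO(y^{1/2}),\qquad a\dot b=\cO(y^{3/2}).
\end{gather*}

\sect{VI. The interaction term}

We show that $I$ is negligible. Equality up to a negligible term is written $\approx$, and $Z$ denotes any near sequence. There are two tools. One is (\ref{low}), and the other is summation by parts,
\be (\nb X,X')+(X,\nb X')=(\nb X,\nb X')+(1-w)(X,X')-w\,\re\ip{X_0}{X'_0}.\label{sbp}\ee
From (\ref{dh}) and Lemma 2 we get the differences
\be\begin{array}{ll}
\nb(ah)=\s h+\eta\,au+\eta Z,&\quad\nb(aH)=\s H+\eta\,aU+\eta Z,\\[.5ex]
\nb(u^2)=2\s u-2\eta\,u^2+\eta Z,&\quad\nb(U^2)=-2\s U+2\eta\,U^2+\eta Z,\\[.5ex]
\nb(h^2)=2\eta\,uh+\cO(y^{-7/4}),&\quad\nb(H^2)=2\eta\,UH+\cO(y^{-7/4}).
\end{array}\label{tab}\ee
In particular $\nb(u^2)$ and $\nb(U^2)$ are near. We also have $\nb(a\dot h)=\s\dot h+\eta\,(a\dot u)^-$, and similarly for $H$. With (\ref{R}) and (\ref{R'}) this gives the first of the formulas
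\be \nb(a\dot f)=\s\dot f-af+\cO(y^{-1/2}),\qquad\nb(a\dot a)=\dot D+D,\label{tab2}\ee
and the second follows from (\ref{alg}). In particular $\nb(a\dot f)$ is far.

Put
\[B=a^2-u^2=(a+u)h,\qquad V=W^{(0)}-2W^{(1)}+W^{(2)}.\]
Then $B$ is far and $\nb B=2\s h+2\eta u^2+\eta Z=\cO(y^{-3/4})$. Also $V=\cO(y)$, and
\[\nb V=\big(2(1-z)W^{(1)}-(1-z^2)W^{(2)}\big)^-=\cO(y^{-1/2}).\]
We shall apply (\ref{sbp}) to the seven pairs below. In the table a power of $y$ means a bound by that power times $\Phi^2$.
\[\begin{array}{c|c|c|c}
X,\ X'&(\nb X,\nb X')&(1-w)(X,X')&\ip{X_0}{X_0'}\\ \hline
y\,aH,\ ah&y^{-1/2}&y^{-1}&0\\
a\dot k,\ a^2&\text{far, near}&y^{-1/4}&O(\|\dot H_0\|)\\
a^2,\ V&\text{near, far}&y^{-3/4}&0\\
a\dot H,\ u^2&\text{far, near}&y^{-1/4}&O(\|\dot H_0\|)\\
a\dot a,\ B&y^{-1/2}&y^{-1/2}&0\\
U^2,\ y\,h^2&\text{near, far}&y^{-3/4}&0\\
H^2,\ y\,h^2&y^{-1/2}&y^{-1}&0
\end{array}\]
So for each of these pairs $(\nb X,X')+(X,\nb X')\approx0$.

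\medskip
{\it Step 1}. By (\ref{sddot}), $I=(\dot\s\dot k,D)+(\s\dot k,\dot D)$. Since $e\s=0$, a left factor $\dot\s$ in one member of a pairing may be replaced by $-a+(1-\ga)\s$ whenever the other member begins with $\s$. We do this in both terms, using $\dot D=\dot\s a^-+\s\dot a-D$. Because $\s\dot k$ is far and $D$ is near, we get
\be I\approx-(a\dot k,D)-(\s\dot k,a^2)+(\s\dot k,\s\dot a).\label{s1}\ee

\medskip
{\it Step 2}. Let $J=-y\,(aH,\s h)-y\,(\s H,ah)$. The first pair in the table gives
\be J\approx(aU,ah)+(aH,au)=(ak,a^2).\label{J}\ee
Apply (\ref{low}) to $y\,\s H$ and $\s h$, and replace $\dot\s$ as in Step 1. Since $y\,\nw{\s H}\nw{\s h}$ is negligible,
\[J+y\,(\s\dot H,\s h)+y\,(\s H,\s\dot h)\approx0.\]
Here we substitute $yh=R-\dot u$ and $yH=R'-\dot U$. The terms containing $R$ and $R'$ pair a far sequence with a near one. Since $\dot u=\dot a-\dot h$ and $\dot U=\dot H-\dot a$, what remains is
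\[J\approx(\s\dot H,\s\dot u)+(\s\dot U,\s\dot h)=(\s\dot k,\s\dot a).\]
The second pair in the table gives $(ak,a^2)\approx(\s\dot k,a^2)+2(a\dot k,D)$. So (\ref{s1}) becomes
\be I\approx(a\dot k,D).\label{s2}\ee

\medskip
{\it Step 3}. Apply (\ref{low}) to the pair $\s H,\,u^2$ and to the pair $D,\,B$. By (\ref{sdot}) and Lemma~2,
\[(\dot\s H,u^2)=-(aH,u^2)+((1-\ga)\s H,u^2)+2(\s aH,\s u^2)\approx-(aH,u^2).\]
By (\ref{comm}) and (\ref{R}),
\begin{align*}
\cL(u^2)&=2\dot uu+W^{(2)}=-2y\,uh+\cO(y^{1/2}),\\
\dot B&=2a\dot h+2\dot uh-V=2a\dot h-2y\,h^2+2Rh-V.
\end{align*}
Now $(D,Rh)\approx0$ by Lemma 2, and the third pair in the table gives $2(D,V)\approx-(a^2,\nb V)\approx0$. Adding the two applications of (\ref{low}) we find that
\be (\s\dot H,u^2)+(\dot D,B)\approx(aH,u^2)+2y\,(\s H,uh)-2(a\dot h,D)+2y\,(D,h^2).\label{s3a}\ee

The fourth and fifth pairs give another expression for the left side. Using (\ref{tab2}), $(D,B)\approx0$ and $\nb(u^2)=2D-\nb B$, it is
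\be (\s\dot H,u^2)+(\dot D,B)\approx(aH,u^2)-2(a\dot H,D)+(a\dot U,\nb B).\label{s3b}\ee
Since $a\dot U=-y\,aH+\cO(y^{1/2})$,
\[(a\dot U,\nb B)\approx-2y\,(aH,\s h)-2(aH,u^2).\]
We compare (\ref{s3a}) with (\ref{s3b}) and use $(\s H,uh)+(D,h^2)=(\s H,ah)-(\s U,h^2)$. The result is
\be (a\dot k,D)\approx-(aH,u^2)+J+y\,(\s U,h^2).\label{s3}\ee

\medskip
{\it Step 4}. The sixth pair gives $y\,(\s U,h^2)\approx(U^2,h^2)+(U^2,uh)=(U^2,ah)$. By this and (\ref{J}), the right side of (\ref{s3}) is, up to a negligible term,
\begin{align*}
-(aH,u^2)+(aH,au)+(aU,ah)+(U^2,ah)&=(aH,uh)+(UH,ah)\\
&=(H^2,uh)+(UH,h^2).
\end{align*}
Both equalities use only $a=u+h=H-U$. The last expression is negligible by the seventh pair. In view of (\ref{s2}), so is $I$.

\medskip
We return to (\ref{id}). Since $\kappa\,\nw{z^{l-1}\al^2}^2=wP_0^2$ and $a^2=\cO(y^{1/4})$, (\ref{W}) gives $\kappa\,\nw{W^{(1)}}^2\approx P_0^2$. Hence
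\[4g\,\eta F\,(1+O(\eta))\approx P_0^2+8g\,\nw D^2.\]
The right side is bounded, so $\Phi^2\prec\Phi+y^{-c}\Phi^2$, and therefore $\Phi\prec1$. But then every negligible term tends to zero. We have proved

\medskip
{\bf Lemma 3}. As $y\to\infty$ we have $F\sim\cK\,y/4g$.

\sect{VII. The transmitted flux}

We now know that $(1-w)F\sim\cK\eta/2$ and $(1-w)\nw{a^2}^2\prec y^{-3/2}$. Letting $y\to\infty$ in (\ref{enw}) gives
\be 2g\sum\|\dot\s_l\|^2+P_0^2=8g\sum\|D_l\|^2.\label{rule}\ee
Subtracting (\ref{enw}) from this gives
\be 2g\sum(1-w^l)\,\|\dot\s_l\|^2=\tfrac12\,\cK\eta+o(\eta)+8g\sum(1-w^l)\,\|D_l\|^2.\label{diff}\ee
By (\ref{sdot}), $\|\dot\s_l\|$ differs from $P_{l-1}^{1/2}$ by at most $|\ga|\,\|\s_l\|$. Since $1-w^l\lesssim\min(1,l/y^2)$, Lemma~1 shows that
\[\sum(1-w^l)\,\|\s_l\|^2\prec y^{-2},\qquad\sum(1-w^l)\,\|D_l\|^2\prec y^{-1}.\]
Therefore $\sum(1-w^l)P_{l-1}\prec y^{-1}$, and by monotonicity $P_L\lesssim L^{-3/2+\ep}$. With this, (\ref{tails}) improves to $\sum_{l>L}\|D_l\|^2\lesssim L^{-3/4+\ep}$. So the last sum in (\ref{diff}) is actually $\prec y^{-3/2}$, and $\sum(1-w^l)P_{l-1}\sim\cK\eta/4g$. Equivalently,
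\[\sum_{N\ge0}w^N\sum_{l\ge N}P_l\sim\frac{\cK}{2\,(2g)^{3/2}}\,(1-w)^{-1/2}\qquad(w\uparrow1).\]

Karamata's theorem \cite[Sec.~XIII.5]{Fe} says that if $q_N\ge0$ is monotone and $\sum q_Nw^N\sim C(1-w)^{-1/2}$, then $q_N\sim C(\pi N)^{-1/2}$. This gives the asymptotics of $\sum_{l\ge N}P_l$. Since $P_N$ is itself monotone, we may bound it by its averages over $[(1-\ep)N,N]$ and $[N,(1+\ep)N]$, and (\ref{main}) follows.

On resonance there is a second formula for $\cK$. When $\ga$ is real, (\ref{sdot}) and $\re\ip{\s_l}{\dot\s_l}=0$ give $\|\dot\s_l\|^2=P_{l-1}-\ga^2\|\s_l\|^2$. By (\ref{num}), $2g\sum\|\s_l\|^2=P_0$. Substituting these into (\ref{rule}) we obtain

\medskip
{\bf Theorem 1}. For all $g>0$, $\al\neq0$ and real $\Delta$,
\[\lim_{N\to\infty}\,(2gN)^{3/2}\,P_N=\frac{\cK}{4\sqrt\pi},\qquad \cK=P_0^2+8g\sum_{l\ge1}\om(e_l\,a_{l-1}^*a_{l-1}),\]
and $2P_0^2\le\cK<\infty$. When $\Delta=0$,
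\[\cK=2P_0^2-\big(g+\tfrac12\big)^2P_0+2g\sum_{N\ge0}P_N.\]

Thus on resonance the tail of the attenuation curve is determined by its initial value and the area under it.

For a weak resonant beam of uncorrelated photons one would have $\|D_l\|^2=4\beta^2(1-2\beta)^{4(l-1)}P_0^2$. Putting this into the first formula gives
\[\frac{\cK}{P_0^2}=\frac{3-2\beta(1-\beta)}{1-2\beta(1-\beta)},\]
which is the constant stated in \cite{M1}.\footnote{Correlations can change this value even for a weak beam. When $\beta=1/2$, the stationary equations for $\s_1$, $\s_2$ and $\s_1\s_2$ give $\om(D_1)\sim-\al^2$ and $\om(D_2)\sim\al^2/2$ as $\al\to0$. So $\liminf\cK/P_0^2\ge6$, whereas the displayed expression equals 5.}

\sect{VIII. Photon pairs}

Here $\Delta=0$, and we consider the pair amplitude $\om(a_N^2)$. Write $\{X\}=\sum_{l\ge1}w^l\om(X_l)$, so that $|\{X\}|\lesssim y\,\nw X$. Lemma~2 now holds with $\Phi$ bounded.

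Stationarity gives $\{2\dot uu+W^{(2)}\}=0$. With $T_l=\sum_{m\le l}z^{l-m}\s_m^*D_m$, this reads
\[-2y\{uh\}-2\ga\{u^2\}+2\ga\al\,\{z^lu\}+4\{Tu\}+\{W^{(2)}\}=0.\]
From $h_{l+1}=h_l+\eta u_l$ and $h_1=\eta\al$ we have
\[2y\{uh\}=2g\{h^2\}-\{u^2\}-\al^2.\]
So $\{uh\}\prec y^{1/4}$, and the first two terms above add up to $-2g\{a^2\}$ with an error $\prec y^{1/4}$. The third term is $\prec y^{1/2}$, because $\nw u\prec1$. By (\ref{k}) and Lemma~2,
\[\{Tu\}=\kappa^{-1}\sum_mw^m\ip{\s_m}{\s_ma_mk_m}\prec y^{5/8}.\]
Finally
\[\{W^{(2)}\}=\kappa^{-1}\{2D\}=\kappa^{-1}\big((1-w)\{a^2\}-w\al^2\big),\]
which is $-\al^2y/2$ with an error $\prec y^{1/4}$. Hence $\{a^2\}\sim-\al^2y/4g$.

Since $G_N\ge|\om(a_N^2)|^2$ and $\sum w^NN^{-1/2}\sim\sqrt{\pi/(1-w)}$, this gives a lower bound for $\limsup NG_N$. For an upper bound take $y=N^{1/2}$ and write $a^2=h^2+u\,(a+h)$. By (\ref{ann}), Lemma~2 and Theorem~1,
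\[\sum_{N<l\le2N}G_l\prec\nw{h^2}^2+y\,\nw h^2+y\sum_{l>N}P_l\prec1.\]
Together these give

\medskip
{\bf Theorem 2}. For $\Delta=0$ and all $g>0$ and $\al\ne0$,
\[\sum_{N\ge1}w^N\,\om(a_N^2)\sim-\frac{\al^2}{\sqrt{8g\,(1-w)}}\qquad(w\uparrow1).\]
Moreover $\sum_{N<l\le2N}G_l=O(N^\ep)$ for every $\ep>0$, while
\[\limsup_{N\to\infty}\,N\,G_N\ge\frac{P_0^2}{8\pi g},\qquad \limsup_{N\to\infty}\,\frac{G_N}{N^2P_N^2}\ge\Big(\frac{4gP_0}{\cK}\Big)^2.\]

The first statement says that $\om(a_N^2)$ behaves like $-\al^2(8\pi gN)^{-1/2}$ in the sense of Abel means. This is the two-photon amplitude of \cite{M1}, with no correction however strong the beam. We expect that $NG_N$ converges to $P_0^2/8\pi g$, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{BD} I. Bouchoule and J. Dubail, Breakdown of Tan's relation in lossy one-dimensional Bose gases, Phys. Rev. Lett. {\bf 126} (2021), 160603.

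\bibitem{Ca} H. J. Carmichael, Quantum trajectory theory for cascaded open systems, Phys. Rev. Lett. {\bf 70} (1993), 2273--2276.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$, J. Amer. Math. Soc. {\bf 16} (2003), 705--749.

\bibitem{Fe} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Ga} C. W. Gardiner, Driving a quantum system with the output field from another driven quantum system, Phys. Rev. Lett. {\bf 70} (1993), 2269--2272.

\bibitem{Hi} J. Hinney et al., Unraveling two-photon entanglement via the squeezing spectrum of light traveling through nanofiber-coupled atoms, Phys. Rev. Lett. {\bf 127} (2021), 123602.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. {\bf 28} (2018), 1062--1090.

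\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. {\bf 167} (2018), 3207--3313.

\bibitem{Ku} K. J. Kusmierek, S. Mahmoodian, M. Cordier, J. Hinney, A. Rauschenbeutel, M. Schemmer, P. Schneeweiss, J. Volz and K. Hammerer, Higher-order mean-field theory of chiral waveguide QED, arXiv:2207.10439.

\bibitem{La} G. L. Lamb, Jr., Analytical descriptions of ultrashort optical pulse propagation in a resonant medium, Rev. Mod. Phys. {\bf 43} (1971), 99--124.

\bibitem{M1} S. Mahmoodian, M. \v{C}epulkovskis, S. Das, P. Lodahl, K. Hammerer and A. S. S{\o}rensen, Strongly correlated photon transport in waveguide QED with weakly coupled emitters, Phys. Rev. Lett. {\bf 121} (2018), 143601; arXiv:1803.02428.

\bibitem{M2} S. Mahmoodian, G. Calaj\'o, D. E. Chang, K. Hammerer and A. S. S{\o}rensen, Dynamics of many-body photon bound states in chiral waveguide QED, Phys. Rev. X {\bf 10} (2020), 031011.

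\bibitem{Pr} A. S. Prasad et al., Correlating photons using the collective nonlinear response of atoms weakly coupled to an optical mode, Nature Photonics {\bf 14} (2020), 719--722.

\bibitem{RY} V. I. Rupasov and V. I. Yudson, Exact Dicke superradiance theory: Bethe wavefunctions in the discrete atom model, Sov. Phys. JETP {\bf 59} (1984), 478.

\bibitem{WDM} Y. Wang, N. Demazure and S. Mahmoodian, Theory of three-photon transport through a weakly coupled atomic ensemble, arXiv:2507.03428.

\end{thebibliography}
\end{document}
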